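\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathabx,hyperref}
\usepackage[inner=2cm,outer=2cm]{geometry}

\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\T}{\mathcal T}
\newcommand{\C}{\mathcal C}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fU}{\mathfrak U}
\newcommand{\g}{\mathfrak g}
\newcommand{\nest}{\sqsubseteq}
\newcommand{\pnest}{\sqsubsetneq}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{propx}[thmx]{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of a refined combination theorem for hierarchically hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

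\begin{document}

\begin{abstract}
We give a short proof of the combination theorem of Berlai and Robbio for trees of hierarchically hyperbolic spaces, with one necessary correction. The original proof uses that errors do not accumulate when comparison maps are composed. We show that this does not follow from the printed hypotheses, and that the printed statement is false. We prove the theorem under a \emph{no drift} condition, which holds in every case where the structure proposed by Berlai and Robbio is hierarchically hyperbolic. Our index set is obtained by giving each domain a formal orthogonal complement, and all relative projections are defined by one formula.
\end{abstract}
\maketitle

\section{Introduction}

Masur and Minsky showed that the coarse geometry of a mapping class group can be read from its projections to curve graphs of subsurfaces \cite{MM}. Behrstock, Hagen, and Sisto turned this picture into the axioms of a \emph{hierarchically hyperbolic space} \cite{BHS1,BHS2}. Such a space projects to a family of hyperbolic spaces $\C U$, and any two of the indices $U$, called \emph{domains}, are nested, orthogonal, or transverse.

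Since the work of Bestvina and Feighn \cite{BF}, a basic question about any such class is when it is closed under gluing along a tree. In a tree $\T$ of hierarchically hyperbolic spaces, the edge maps identify domains of adjacent vertex spaces. Each resulting class of domains is supported on a subtree, and along this subtree its hyperbolic spaces are related by \emph{comparison maps}. The first combination theorem \cite[Theorem 8.6]{BHS2}, applied to graphs of groups in \cite{BHS2,Sp2}, asks for supports of bounded diameter and restricts orthogonality near the edge spaces. Berlai and Robbio \cite[Theorem A]{BR} removed both restrictions. Their argument fills Sections 3--5 of \cite{BR}, and it is the only one known to us.

The main result of this paper is a short proof of their theorem, in the following form. All terms are defined in Section~\ref{sec:prelim}.

\begin{thmx}\label{main}
Assume that a tree $\T$ of hierarchically hyperbolic spaces has these properties:
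\begin{enumerate}
\item its edge maps are full, uniformly coarsely lipschitz, and uniformly hierarchically quasiconvex;
\item its comparison maps are quasi-isometries with uniform constants;
\item its vertex spaces have the intersection property and clean containers;
\item it has no drift.
\end{enumerate}
Then $\X(\T)$ admits a hierarchically hyperbolic structure with the intersection property and clean containers.
\end{thmx}

Condition (4) says that a point of one vertex space can be matched by a point of any other, up to a uniform error, in all the coordinates that the two spaces share. It is not listed in \cite[Theorem A]{BR}, so we do not prove that statement as printed. In fact the printed statement is false.

\begin{thmx}\label{counter}
There is a tree $\T$ satisfying (1)--(3), whose comparison maps are isometries, such that $\X(\T)$ admits no hierarchically hyperbolic structure.
\end{thmx}

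The reason is that an edge map commutes with projections only up to a bounded error, and these errors can add up along an unbounded support. The proof in \cite{BR} takes for granted that they do not: see \cite[Lemma 2.19]{BR} and the verification of consistency in \cite[Subsection 5.5]{BR}. The next result shows that (4) follows from what is used there, and that Theorem~\ref{main} covers every tree for which the construction of \cite{BR} succeeds.

\begin{propx}\label{sharp}
Let $\T$ satisfy (1)--(3). Each of the following implies that $\T$ has no drift.
\begin{enumerate}
\item[(a)] Supports have uniformly bounded diameter.
\item[(b)] Under the comparison maps, the relative projections between two classes (both sets and maps) are independent, up to a uniform error, of the vertex at which they are computed.
\item[(c)] For some $D_0$, the space $\X(\T)$ has a hierarchically hyperbolic structure containing all classes $U$ with $\diam\C U>D_0$, with their natural projections and relations.
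\end{enumerate}
\end{propx}

The structure proposed in \cite{BR} is of the form (c), and so is ours. Thus (4) and (c) are equivalent.

\smallskip
The proof of Theorem~\ref{main} has two ideas. The first is to index the coned-off support of a class $U$ by a symbol $U^*$, and to treat it as the orthogonal complement of $U$. Orthogonality becomes $A\perp B\Leftrightarrow A\nest B^*$, and clean containers come for free. Different symbols may have the same support, so the decorated trees of \cite{BR} are not needed. The second is that $U$ and $U^*$ share a product region $P_U=P_{U^*}$. Every relative projection can then be defined as
\[\rho^A_B=\pi_B(P_A).\]
This replaces the case-by-case definitions of \cite{BR}, and most of the case analysis with them. We use no lemma of \cite{BR}. Apart from the equivalence of two forms of the axioms, the proof quotes only the realization theorem and the existence of gates in a single hierarchically hyperbolic space.

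Several ingredients are not new. Classes, supports, and their projections come from \cite[Section 8]{BHS2}, where Lemma~\ref{gates} is proved for bounded supports. The use of coned-off supports as domains, and their relations to the classes, are due to Berlai and Robbio. Our restriction to joins of big classes is a version of their \emph{concreteness}, and Lemma~\ref{edge} condenses one implication of \cite[Theorem E]{BR}. The coning construction follows the factor systems of \cite{BHS1,Sp1}. The link between wedges, clean containers, and ortholattices is pointed out in \cite{HMS}.

\subsection*{Organisation of the paper}
Section~\ref{sec:prelim} contains the definitions. Section~\ref{sec:general} proves three lemmas on hierarchically hyperbolic spaces and hieromorphisms. Theorem~\ref{main} is proved in Section~\ref{sec:comb}. Proposition~\ref{sharp} and Theorem~\ref{counter} are proved in Section~\ref{sec:drift}, which is not needed for Theorem~\ref{main}.

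\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation}
A quantity is \emph{bounded}, or \emph{uniform}, if it is controlled by the constants in the hypotheses, independently of the points, domains, and vertices involved. For points or subsets $a,b$ of a metric space, $a\approx b$ means that $a\cup b$ has bounded diameter. We abbreviate $d_{\C U}(\pi_U(x),\pi_U(y))$ to $d_U(x,y)$, and similarly for other arguments. The geodesic between vertices $s,t$ of a tree is $[s,t]$. We use the Helly property: finitely many pairwise intersecting subtrees have a common vertex.

\subsection{Hierarchically hyperbolic spaces}

\begin{definition}[\bf Hierarchically hyperbolic space]\label{hhs}
A quasigeodesic space $\X$ is \emph{hierarchically hyperbolic} if there are constants $E,n$, a set $\fS$, and geodesic $E$-hyperbolic spaces $\C U$, for $U\in\fS$, as follows.
\begin{enumerate}
\item {\bf (Projections)} There are $(E,E)$-coarsely lipschitz maps $\pi_U\colon\X\to\C U$ with $E$-dense image.
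\item {\bf (Nesting)} $\fS$ has a partial order $\nest$, with a greatest element unless $\fS=\emptyset$.
\item {\bf (Orthogonality)} $\fS$ has a symmetric antireflexive relation $\perp$, and $U\nest V\perp W$ implies $U\perp W$. If $U\nest Z$ and some domain nested in $Z$ is orthogonal to $U$, then all such domains are nested in one \emph{container} $Z'\pnest Z$.
\end{enumerate}
Domains that are neither comparable nor orthogonal are \emph{transverse}, written $U\pitchfork V$. We say that $V$ \emph{sees} $U$ if $V\not\nest U$ and $V\not\perp U$, that is, if $U\pnest V$ or $U\pitchfork V$.
\begin{enumerate}\setcounter{enumi}{3}
\item {\bf (Consistency)} If $V$ sees $U$, there is a non-empty set $\rho^U_V\subseteq\C V$ of diameter at most $E$. If $U\pitchfork V$, then $\min\{d_U(x,\rho^V_U),d_V(x,\rho^U_V)\}\le E$ for all $x$. If $U\nest W$ and $V$ sees both, then $d_V(\rho^U_V,\rho^W_V)\le E$.
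\item {\bf (Finite complexity)} Chains in $\fS$ have at most $n$ elements.
\item {\bf (Large links)} Given $W,x,y$, there are at most $Ed_W(x,y)+E$ domains properly nested in $W$ such that every $U\pnest W$ with $d_U(x,y)\ge E$ is nested in one of them.
\item {\bf (Bounded geodesic image)} If $U\pnest W$ and $d_U(x,y)\ge E$, then every geodesic from $\pi_W(x)$ to $\pi_W(y)$ passes within $E$ of $\rho^U_W$.
\item {\bf (Partial realization)} Given pairwise orthogonal $U_i$ and points $p_i\in\C U_i$, there is $x$ with $d_{U_i}(x,p_i)\le E$ and $d_V(x,\rho^{U_i}_V)\le E$ for all $i$ and all $V$ that see $U_i$.
\item {\bf (Uniqueness)} For each $\kappa$ there is $\theta(\kappa)$ such that $d(x,y)\le\theta(\kappa)$ whenever $d_U(x,y)\le\kappa$ for all $U$.
\end{enumerate}
\end{definition}

\begin{remark}\label{equiv}
This standard form of the axioms is equivalent to the one used in \cite{BHS2,BR}, with the same index set and relations. Coarse surjectivity of projections is a standing convention in \cite{BR}. The longer definition also includes maps $\rho^V_U\colon\C V\to2^{\C U}$ for $U\pnest V$, which are supplied by \cite[Proposition 1.11]{BHS2}. They satisfy $\rho^V_U(p)\approx\pi_U(x)$ whenever $p\approx\pi_V(x)$ and $p$ is far from $\rho^U_V$. Finally, it asks that each domain $Z$ listed in (6) have $d_W(x,\rho^Z_W)$ linearly bounded in $d_W(x,y)$. This follows from (4) and (7), after discarding those $Z$ that contain no $U$ with $d_U(x,y)\ge E$; compare \cite[Remark 2.10]{Ru}.
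\end{remark}

The structure has \emph{clean containers} \cite{ABD} if the container in (3) can always be chosen orthogonal to $U$. Adjoin a least element $0$ to $\fS$. The structure has the \emph{intersection property} \cite{BR} if any two elements of $\fS\cup\{0\}$ have a greatest lower bound $U\wedge V$. By finite complexity every subset then has a least upper bound, its \emph{join}, which is already the join of a finite subset.

A subset $\Y\subseteq\X$ is \emph{hierarchically quasiconvex} if there is a function $k$ such that each $\pi_U(\Y)$ is $k(0)$-quasiconvex, and $d(x,\Y)\le k(\kappa)$ whenever $d_U(x,\Y)\le\kappa$ for all $U$. A tuple of points $b_U\in\C U$ is \emph{$\kappa$-consistent} if
\[\min\{d_U(b_U,\rho^V_U),d_V(b_V,\rho^U_V)\}\le\kappa\ \text{ for }U\pitchfork V,\qquad
\min\{d_V(b_V,\rho^U_V),\diam(b_U\cup\rho^V_U(b_V))\}\le\kappa\ \text{ for }U\pnest V.\]
The coordinates of a point of $\X$ are uniformly consistent.

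\begin{theorem}[{\cite[Theorem 3.1, Construction 5.10, Lemma 5.5]{BHS2}}]\label{tools}
Let $(\X,\fS)$ be hierarchically hyperbolic.
\begin{enumerate}
\item Let $Z\in\fS$ and $o\in\X$, and let $(b_U)_{U\nest Z}$ be $\kappa$-consistent. There is $x\in\X$ such that $\pi_U(x)\approx b_U$ for $U\nest Z$, $\pi_V(x)\approx\rho^Z_V$ when $V$ sees $Z$, and $\pi_V(x)\approx\pi_V(o)$ for $V\perp Z$. The errors depend also on $\kappa$.
\item If $\Y$ is hierarchically quasiconvex, there is a \emph{gate map} $\g_\Y\colon\X\to\Y$ such that, for all $U$ and $x$, the point $\pi_U(\g_\Y(x))$ is uniformly close to the closest-point projection of $\pi_U(x)$ to $\pi_U(\Y)$.
\end{enumerate}
\end{theorem}

Fixing $o$ and applying (1) to the coordinates of each point gives a map $f_Z\colon\X\to\X$. It coarsely preserves the coordinates nested in $Z$, and $\pi_V(f_Z(\X))$ is bounded for every $V\not\nest Z$.

\subsection{Morphisms and trees of hierarchically hyperbolic spaces}

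A \emph{hieromorphism} $(\X,\fS)\to(\X',\fS')$ consists of a map $\phi\colon\X\to\X'$, an injection $\phi^\lozenge\colon\fS\to\fS'$ preserving the three relations, and uniform quasi-isometric embeddings $\phi^*_U\colon\C U\to\C\phi^\lozenge(U)$. These must commute with the projections $\pi$ and $\rho$ up to a uniform error. It is \emph{full} if the $\phi^*_U$ are uniform quasi-isometries and the image of $\phi^\lozenge$ is closed under passing to nested domains. It is \emph{hierarchically quasiconvex} if $\phi(\X)$ is.

\begin{definition}[\bf Tree of hierarchically hyperbolic spaces]
Such a tree $\T$ consists of a tree $T$, non-empty hierarchically hyperbolic spaces $(\X_v,\fS_v)$ and $(\X_e,\fS_e)$ for its vertices and edges, and a hieromorphism $\phi_{e,v}\colon\X_e\to\X_v$ for each endpoint $v$ of each edge $e$. All constants are uniform. The space $\X(\T)$ is $\bigsqcup_v\X_v$, with the metric given by shortest chains of steps of two kinds. A step inside $\X_v$ costs its length in $\X_v$. A step between $\phi_{e,u}(a)$ and $\phi_{e,v}(a)$, for $e=\{u,v\}$ and $a\in\X_e$, costs $1$. We write $\bar x=v$ when $x\in\X_v$.
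\end{definition}

Identify $\phi^\lozenge_{e,u}(U)$ with $\phi^\lozenge_{e,v}(U)$ for each edge $e=\{u,v\}$ and each $U\in\fS_e$, and let $\fU$ be the set of resulting \emph{classes}. Since $T$ is a tree, a class $U$ has at most one representative $U_v$ in each $\fS_v$. The vertices where it has one span a subtree $T_U$, its \emph{support}, and we say that $U$ \emph{lives} at these vertices. We regard $\fS_v$ and $\fS_e$ as subsets of $\fU$, so that $\fS_e=\fS_u\cap\fS_v$. Two classes are related in the same way at all vertices of the subtree where both live, and this defines $\nest$ and $\perp$ on $\fU$. Classes with disjoint supports are transverse.

Suppose that the edge maps are full. For an edge $e=\{u,v\}$ of $T_U$, composing a uniform quasi-inverse of $\phi^*_{e,u}$ with $\phi^*_{e,v}$ gives a map $\C U_u\to\C U_v$. The \emph{comparison maps} are the compositions of these maps along geodesics of $T_U$.

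\begin{definition}[\bf Projections to classes]\label{proj}
Choose a favorite vertex $w\in T_U$ for each class $U$, and put $\C U=\C U_w$. Choose also a point $o_e$ in each $\X_e$. For $x\in\X_v$ with $v\in T_U$, let $\pi_U(x)\in\C U$ be the image of $\pi_{U_v}(x)$ under the comparison map $\C U_v\to\C U_w$. If $\bar x\notin T_U$, the geodesic from $\bar x$ to $T_U$ has a last edge $e$, ending at some $v\in T_U$, and we put $\pi_U(x)=\pi_U(\phi_{e,v}(o_e))$.
\end{definition}

By Lemma~\ref{edge} below, these are the projections of \cite{BHS2,BR} up to a bounded error.

\begin{definition}[\bf No drift]
The tree $\T$ has \emph{no drift} if, for some choice of favorite vertices, there is $K$ with the following property. For all vertices $u,v$ and all $x\in\X_u$, there is $x'\in\X_v$ with $d_U(x,x')\le K$ for every $U\in\fS_u\cap\fS_v$.
\end{definition}

\section{General lemmas on hierarchically hyperbolic spaces}\label{sec:general}

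In this section $(\X,\fS)$ is hierarchically hyperbolic with constant $E$. The first lemma is well known.

\begin{lemma}\label{anchor}
If $V$ sees $U$ and $d_U(x,y)>3E$, then $d_V(x,\rho^U_V)\le d_V(x,y)+E$.
\end{lemma}
\begin{proof}
If $U\pnest V$, this follows from bounded geodesic image. If $U\pitchfork V$, one of $x,y$ projects farther than $E$ from $\rho^V_U$. By consistency, that point projects within $E$ of $\rho^U_V$.
\end{proof}

\begin{lemma}\label{realize}
There is a uniform $R$ for which the sets
\[P_U=\{x\in\X\mid d_V(x,\rho^U_V)\le R\text{ for all $V$ that see }U\}\]
have the following property. If $U_1,\dots,U_k\nest W$ are pairwise orthogonal, with $k\ge0$, and $p_i\in\C U_i$, then some $x\in P_W\cap P_{U_1}\cap\dots\cap P_{U_k}$ satisfies $d_{U_i}(x,p_i)\le R$ for all $i$.
\end{lemma}
\begin{proof}
Let $y$ be a partial realization point for the $p_i$, and put $x=f_W(y)$. Then $\pi_{U_i}(x)\approx p_i$, and $\pi_V(x)\approx\rho^W_V$ whenever $V$ sees $W$. Suppose that $V$ sees $U_i$, so that $V\not\perp W$. If $V\nest W$, then $\pi_V(x)\approx\pi_V(y)\approx\rho^{U_i}_V$. Otherwise $V$ sees $W$, and $\pi_V(x)\approx\rho^W_V\approx\rho^{U_i}_V$.
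\end{proof}

\begin{lemma}\label{edge}
Let $\phi\colon(\X_0,\fS_0)\to(\X,\fS)$ be a full, coarsely lipschitz hieromorphism with hierarchically quasiconvex image $\Y$. If $U\in\phi^\lozenge(\fS_0)$, then $\pi_U(\Y)$ is uniformly coarsely dense, and so $\pi_U(\g_\Y(x))\approx\pi_U(x)$ for all $x$. For every other $U\in\fS$, the set $\pi_U(\Y)$ is bounded.
\end{lemma}
\begin{proof}
The first claim follows from fullness and the coarse surjectivity of projections. If $\fS_0$ is empty, then $\Y$ is bounded. Otherwise $\phi^\lozenge(\fS_0)$ is the set of domains nested in some $Z$, and both $f_Z$ and $\g_\Y$ coarsely preserve these coordinates. Given $y=\phi(a)$, write $\g_\Y(f_Z(y))=\phi(a')$. By fullness, all the coordinates of $a$ and $a'$ in $\fS_0$ are close. Uniqueness gives $a\approx a'$, and since $\phi$ is coarsely lipschitz, $y\approx\g_\Y(f_Z(y))$. For $U\not\nest Z$, it follows that $\pi_U(y)$ is close to the projection of the bounded set $\pi_U(f_Z(\X))$ to the quasiconvex set $\pi_U(\Y)$. This projection is bounded and does not depend on $y$.
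\end{proof}

\section{The combination theorem}\label{sec:comb}

Let $\T$ satisfy the hypotheses of Theorem~\ref{main}, and write $\X=\X(\T)$ and $\Y_{e,v}=\phi_{e,v}(\X_e)$. Since comparison maps are uniform quasi-isometries, we may use them to replace each $\C U_v$ by $\C U$. Then each $(\X_v,\fS_v)$ is hierarchically hyperbolic with the projections $\pi_U$ of Definition~\ref{proj}, and with uniform constants $E,n$. We write $\rho^U_V(v)$ for its relative projections, and $P_U(v)\subseteq\X_v$ for the sets of Lemma~\ref{realize}.

Adjoin to $\fU$ an element $0$ with $T_0=T$ and $P_0(v)=\X_v$. We declare it nested in, and orthogonal to, every element of $\fU\cup\{0\}$. Let $S_v$ and $S_e$ be the greatest elements of $\fS_v\cup\{0\}$ and $\fS_e\cup\{0\}$. By fullness, a class belongs to $\fS_e$ exactly when it is nested in $S_e$.

\subsection{Classes and gates}

\begin{lemma}\label{order}
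Let $U,V,W\in\fU\cup\{0\}$.
\begin{enumerate}
\item If $U\nest V$, then $T_V\subseteq T_U$. Hence $\nest$ is a partial order, chains in $\fU$ have at most $n$ elements, and $U\nest V\perp W$ implies $U\perp W$.
\item If $T_U$ meets $T_V$, then $U$ and $V$ have a least upper bound $U\vee V$, whose support is $T_U\cap T_V$.
\item If in addition $U\perp W$ and $V\perp W$, then $(U\vee V)\perp W$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $U$ lives at one end of an edge $e$ of $T_V$, then $U\nest V\nest S_e$, so it lives at the other end too. Thus $T_V\subseteq T_U$. Each remaining assertion can now be checked at a single vertex.

(2) For $v\in T_U\cap T_V$, let $J_v$ be the join of $U$ and $V$ in $\fS_v\cup\{0\}$. If $e=\{u,v\}$ lies in $T_U\cap T_V$, then $J_v\nest S_e$. So $J_v$ lives at $u$, and $J_u\nest J_v$. By symmetry $J_u=J_v$. Hence $J_v$ is independent of $v$, and by (1) its support is $T_U\cap T_V$. Every upper bound of $U$ and $V$ lives at a vertex of this subtree, and so lies above $J_v$.

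(3) We may assume that $U,V,W\ne0$. By the Helly property they live at a common vertex. There $U\vee V$ is nested in the clean container of $W$.
\end{proof}

\begin{lemma}\label{lip}
The space $\X$ is quasigeodesic, and the maps $\pi_U$, for $U\in\fU$, are uniformly coarsely lipschitz.
\end{lemma}
\begin{proof}
A nearly shortest chain from $x$ to $y$ crosses at most $d(x,y)+1$ edges. Replacing its other steps by quasigeodesics of vertex spaces, we join $x$ to $y$ by a number of bounded steps that is linear in $d(x,y)$. So $\X$ is quasi-isometric to a graph, and it is enough to control $\pi_U$ on each step.

On a vertex space, $\pi_U$ is uniformly coarsely lipschitz or constant. Consider a step from $\phi_{e,u}(a)$ to $\phi_{e,v}(a)$. If $u,v\notin T_U$, the two projections are equal. If exactly one of $u,v$ is in $T_U$, they are close by Lemma~\ref{edge}. If both are, let $v$ be the one nearer to the favorite vertex. The comparison map $\C U_u\to\C U$ factors through $\C U_u\to\C U_v$, which sends $\pi_{U_u}(\phi_{e,u}(a))$ close to $\pi_{U_v}(\phi_{e,v}(a))$.
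\end{proof}

The next lemma is the only place where we use the absence of drift.

\begin{lemma}\label{gates}
There is a uniform $K'$ such that, for every $x\in\X$ and every vertex $v$, some $x_v\in\X_v$ satisfies $d_U(x,x_v)\le K'$ for all $U\in\fS_v$.
\end{lemma}
\begin{proof}
The \emph{height} of $Z\in\fU\cup\{0\}$ is the largest size of a chain of classes nested in $Z$. We show by induction on the height that, for each $v\in T_Z$, some $x'\in\X_v$ has $\pi_U(x')\approx\pi_U(x)$ for all classes $U\nest Z$, with error depending only on the height. The lemma is the case $Z=S_v$, of height at most $n$.

There is nothing to prove for $Z=0$. All classes nested in $Z$ live throughout $T_Z$, so by the absence of drift we may assume that $v$ is the vertex of $T_Z$ nearest to $\bar x$. If $v=\bar x$, take $x'=x$. Otherwise let $e$ be the last edge of $[\bar x,v]$. Since $Z\notin\fS_e$, the wedge $Z'=Z\wedge S_e$ in $\fS_v\cup\{0\}$ is properly nested in $Z$. Let $x''\in\X_v$ be given by induction for $Z'$, and let $x'$ be its gate on $\Y_{e,v}$.

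Let $U\nest Z$. If $U\in\fS_e$, then $U\nest Z'$, and $\pi_U(x')\approx\pi_U(x'')\approx\pi_U(x)$ by Lemma~\ref{edge}. If not, then $[\bar x,v]$ enters $T_U$ through $e$. In this case both $\pi_U(x)$ and $\pi_U(x')$ lie in the bounded set $\pi_U(\Y_{e,v})$.
\end{proof}

\subsection{The index set and its relations}

Put $D=6E+2R+4K'$, and call a class $B$ \emph{big} if $\diam\C B>D$. Let $\Lambda$ be the set of all joins $B_1\vee\dots\vee B_k$ of big classes that live at a common vertex, including the empty join $0$. By Lemma~\ref{order}, any family of elements of $\Lambda$ that live at a common vertex has a join in $\Lambda$, and this is the join of a finite subfamily.

Let $\Lambda^*=\{U^*\mid U\in\Lambda\}$ be a disjoint copy of $\Lambda$, and set $U^{**}=U$. Extend nesting to $\Lambda\sqcup\Lambda^*$ by
\[U^*\nest V^*\iff V\nest U,\qquad\qquad U\nest V^*\iff U\perp V,\qquad\qquad U^*\not\nest V.\]
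By Lemma~\ref{order}(1) this is a partial order. Its least element is $0$, its greatest element is $0^*$, and the involution $*$ reverses it. Define
\[\fS=(\Lambda\sqcup\Lambda^*)\setminus\{0\},\qquad\qquad A\perp B\iff A\nest B^*.\]
On $\Lambda$ this is the orthogonality we already had. Moreover $U\perp V^*$ if and only if $U\nest V$, and two starred elements are never orthogonal. For $U\in\Lambda$ put $T_{U^*}=T_U$.

\begin{lemma}\label{lattice}
Any two elements $A,B$ of $\Lambda\sqcup\Lambda^*$ have a greatest lower bound $A\wedge B$.
\end{lemma}
\begin{proof}
If $U,V\in\Lambda$ have intersecting supports, then $U\vee V$ is their least upper bound in $\Lambda\sqcup\Lambda^*$, by parts (2) and (3) of Lemma~\ref{order}. Applying $*$ gives $U^*\wedge V^*=(U\vee V)^*$.

In the remaining cases, all common lower bounds of $A$ and $B$ are unstarred and live at one vertex. Indeed, if $A$ (say) is unstarred, they live at every vertex of $T_A$. If $A$ and $B$ are starred with disjoint supports, then the support of a common lower bound meets both $T_A$ and $T_B$, so it contains the geodesic between them. By the first paragraph, the join of all common lower bounds is again a lower bound.
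\end{proof}

\subsection{Hyperbolic spaces and projections onto them}

For a non-zero $U\in\Lambda$, we keep $\C U$ and $\pi_U$. For $W\in\Lambda$, let $\C W^*$ be the graph whose vertices are those of $T_W$. Two distinct vertices are adjacent if they are adjacent in $T$, or if both lie in $T_{W'}$ for some $W'\in\Lambda$ with $W\pnest W'$. Let $p_W\colon T\to T_W$ be the closest-point projection, and put $\pi_{W^*}(x)=p_W(\bar x)$.

We record two facts. The first is immediate from the definitions: for every $A\in\fS$,
\begin{equation}\label{constant}
\text{$\pi_A$ is constant on the part of $\X$ lying over any subtree disjoint from $T_A$.}
\end{equation}
The second holds because a geodesic from a vertex of $[t,p_W(t)]$ to $T_W$ passes through $p_W(t)$:
\begin{equation}\label{miss}
\text{if $T_A$ meets $T_W$ and $p_W(t)\notin T_A$, then $[t,p_W(t)]$ is disjoint from $T_A$.}
\end{equation}

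\begin{lemma}\label{cone}
Let $W\in\Lambda$, and let $s,t$ be vertices of $T_W$.
\begin{enumerate}
\item Every path from $s$ to $t$ in $\C W^*$ passes within distance $1$ of each vertex of $[s,t]$.
\item $\C W^*$ is uniformly hyperbolic.
\item If $U\in\Lambda$ and $U\not\nest W$, then $p_W(T_U)$ has diameter at most $1$ in $\C W^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $v_0,\dots,v_k$ is such a path, the segments $[v_{i-1},v_i]$ cover $[s,t]$, and each spans a clique of $\C W^*$.

(2) Suppose that this path is a geodesic. Since $[s,t]$ is also a path in $\C W^*$, for each $i$ it contains a vertex $m$ at distance $i$ from $s$. By (1), $m$ is within $1$ of some $v_j$. Then $|i-j|\le1$, so $m$ is within $2$ of $v_i$. Thus geodesics of $\C W^*$ are uniformly Hausdorff close to the corresponding segments of $T$. Triangles in $T$ are tripods, so triangles in $\C W^*$ are uniformly slim.

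(3) The set $p_W(T_U)$ is either a single vertex or $T_U\cap T_W=T_{U\vee W}$, and in the latter case $W\pnest U\vee W$.
\end{proof}

\subsection{Projections between hyperbolic spaces}

An element $B$ sees $A$ exactly when it is nested in neither $A$ nor $A^*$. In particular, seeing $U$ is the same as seeing $U^*$. For $U\in\Lambda$, and for $A,B\in\fS$ such that $B$ sees $A$, define
\[P_U=P_{U^*}=\bigcup_{v\in T_U}P_U(v)\subseteq\X,\qquad\qquad\rho^A_B=\pi_B(P_A).\]
Each $P_U(v)$ is non-empty by Lemma~\ref{realize}, so $\rho^A_{W^*}=p_W(T_A)$.

\begin{lemma}\label{rho}
The sets $\rho^A_B$ are bounded. If $U,V\in\Lambda$ both live at $v$ and $V$ sees $U$, then $\rho^U_V\approx\rho^U_V(v)$.
\end{lemma}
\begin{proof}
We may assume that $A=U$ is unstarred. If $B=W^*$ sees $U$, then $U\not\nest W$, and Lemma~\ref{cone}(3) applies. So let $B=V$ be unstarred. If $T_U\cap T_V=\emptyset$, then $\rho^U_V$ is a point by \eqref{constant}.

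Otherwise fix $v\in T_U\cap T_V$. Since $U$ is a join of big classes and $V\not\perp U$, Lemma~\ref{order}(3) gives a big class $Q\nest U$ with $V\not\perp Q$. Then $V$ sees $Q$, and $Q$ lives throughout $T_U$. Let $u\in T_U$ and $x\in P_U(u)$. By Lemma~\ref{realize} there is $y\in P_U(u)$ with $d_Q(x,y)>D/2-R$. We have $d_V(x,y)\le2R+E$: this follows from the definition of $P_U(u)$ if $u\in T_V$, and from \eqref{constant} if not.

The points $x_v,y_v$ of Lemma~\ref{gates} therefore satisfy $d_Q(x_v,y_v)>D/2-R-2K'=3E$, while $d_V(x_v,y_v)$ is bounded. Lemma~\ref{anchor} and the consistency axiom in $\X_v$ give
\[\pi_V(x)\approx\pi_V(x_v)\approx\rho^Q_V(v)\approx\rho^U_V(v).\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We go through Definition~\ref{hhs} for $(\X,\fS)$.

\medskip\noindent{\bf (Projections, nesting, finite complexity)}
The maps $\pi_U$ are uniformly coarsely surjective, and they are uniformly coarsely lipschitz by Lemma~\ref{lip}. The maps $\pi_{W^*}$ are $1$-lipschitz and reach every vertex. The greatest element of $\fS$ is $0^*$. A chain has at most $n$ unstarred and $n+1$ starred elements.

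\medskip\noindent{\bf (Orthogonality, intersection property, clean containers)}
The relation $\perp$ is symmetric and passes to nested elements because $*$ is an order-reversing involution. It is antireflexive because $A\nest A^*$ holds only for $A=0$. Lemma~\ref{lattice} is the intersection property. If $A\nest Z$, the elements nested in $Z$ and orthogonal to $A$ are exactly those nested in $Z\wedge A^*$. This element is orthogonal to $A$, and it differs from $Z$ since $A\not\perp A$. So, when non-zero, it is a clean container.

\medskip\noindent{\bf (Partial realization)}
Consider a pairwise orthogonal family, with a prescribed point in each of its hyperbolic spaces. Any finitely many unstarred members $U_1,\dots,U_k$ live at a common vertex, by the Helly property. The joins $U_1\vee\dots\vee U_j$ strictly increase by Lemma~\ref{order}(3), so $k\le n$. Let then $U_1,\dots,U_k$ be all the unstarred members.

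There is at most one starred member. If there is one, say $W^*$, then $U_i\nest W$ for all $i$, and we let $v\in T_W$ be a vertex nearest to the prescribed point of $\C W^*$. If there is none, let $W=U_1\vee\dots\vee U_k$ and take any $v\in T_W$. Lemma~\ref{realize}, applied in $\X_v$, gives a point $x$ whose coordinates are close to the prescribed ones, and which lies in $P_A$ for every member $A$. By definition, $\pi_B(x)\in\rho^A_B$ whenever $B$ sees $A$.

\medskip\noindent{\bf (Consistency)}
Suppose that $A\nest A'$ and that $B$ sees both. Then $A'\neq0^*$, so $(A')^*$ is an element of $\fS$ orthogonal to $A$. We have just shown that $P_A$ meets $P_{(A')^*}=P_{A'}$. Hence $\rho^A_B$ meets $\rho^{A'}_B$.

Now let $A\pitchfork B$ and $x\in\X$. If $T_A\cap T_B=\emptyset$, remove an edge separating them. By symmetry we may assume that $\bar x$ is on the side of $T_A$, and then $\pi_B(x)\in\rho^A_B$ by \eqref{constant}. So suppose that the supports meet.

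If one element is starred, say $A=W^*$, put $s=p_W(\bar x)$. If $s\in T_B$, then $\pi_A(x)=s\in\rho^B_A$. If not, \eqref{miss} and \eqref{constant} show that $\pi_B(x)=\pi_B(z)$ for any $z\in P_W(s)$, so $\pi_B(x)\in\rho^A_B$.

If both are unstarred, choose $v\in T_A\cap T_B$. The inequality follows from consistency for $x_v$ in $\X_v$, together with Lemma~\ref{rho}.

\medskip\noindent{\bf (Bounded geodesic image)}
Let $A\pnest W$ with $W$ unstarred, and choose $v\in T_W$. Then $A$ is unstarred and lives at $v$. The axiom follows from the one for $x_v,y_v$ in $\X_v$, by Lemma~\ref{rho} and because geodesics of $\C W$ with close endpoints are Hausdorff close.

Let $A\pnest W^*$ and $\pi_A(x)\ne\pi_A(y)$. By \eqref{constant}, $[\bar x,\bar y]$ contains a vertex $m$ of $T_A$. Then $p_W(m)$ lies in $\rho^A_{W^*}$ and on $[p_W(\bar x),p_W(\bar y)]$, and we conclude by Lemma~\ref{cone}(1).

\medskip\noindent{\bf (Large links)}
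For an unstarred $W$, choose $v\in T_W$ and apply the axiom to $x_v,y_v$ in $\X_v$. Replace each domain in the resulting list by the join of all elements of $\Lambda$ nested in it, and discard zeros. The new list works for $x,y$, with larger uniform constants.

For $W^*$, let $v_0,\dots,v_k$ be a geodesic of $\C W^*$ from $p_W(\bar x)$ to $p_W(\bar y)$, and put $\sigma_i=[v_{i-1},v_i]$. Whenever $\sigma_i$ is not a single edge, choose $W_i\in\Lambda$ with $W\pnest W_i$ and $\sigma_i\subseteq T_{W_i}$. Let $Z_i$ be the join of all elements of $\Lambda$ that live at $v_i$ and are orthogonal to $W$. Then $Z_i\perp W$ by Lemma~\ref{order}(3). Our list consists of the $W_i^*$ and the non-zero $Z_i$. It has at most $2k+1$ members, all properly nested in $W^*$.

Let $A\pnest W^*$ be nested in no member of the list. We must bound $d_A(x,y)$. The subtree $T_A\cap T_W$ is non-empty, and it spans a clique of $\C W^*$ by Lemma~\ref{cone}(3).

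We claim that $\pi_A$ takes a single value $a_i$ on each $\X_{v_i}$, and that $a_0=\pi_A(x)$ and $a_k=\pi_A(y)$. If $A$ is starred, this holds because $T_A\subseteq T_W$. If $A$ is unstarred, then $A\perp W$ and $A\not\nest Z_i$, so no $v_i$ lies in $T_A$. The claim then follows from \eqref{constant} and \eqref{miss}.

If $\sigma_i$ is disjoint from $T_A$, then $a_{i-1}=a_i$. If $\sigma_i$ and $\sigma_j$ both meet $T_A$, with $i<j$, then $v_{i-1}$ and $v_j$ are at distance at most $3$ in $\C W^*$. So at most three of the segments meet $T_A$, and it suffices to show that $a_{i-1}\approx a_i$ for each $i$. If $\sigma_i$ is an edge, this holds because $\pi_A$ is coarsely lipschitz. Otherwise $A\not\nest W_i^*$ by assumption. Also $A\not\nest W_i$, since either $A$ is starred or $v_i\in T_{W_i}\setminus T_A$. Thus $A$ sees $W_i$, and both $a_{i-1}$ and $a_i$ lie in the bounded set $\rho^{W_i}_A=\pi_A(P_{W_i})$.

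\medskip\noindent{\bf (Uniqueness)}
Suppose that $d_A(x,y)\le\kappa$ for all $A\in\fS$, where $\kappa\ge\max\{D,1\}$. Put $\gamma=[\bar x,\bar y]$, and for $W\in\Lambda$ let $\lambda(W)$ be the number of edges of $\gamma\cap T_W$. If $\lambda(W)>0$, the endpoints of $\gamma\cap T_W$ are $\pi_{W^*}(x)$ and $\pi_{W^*}(y)$. So $\gamma\cap T_W$ is covered by at most $\kappa$ segments, each of which is an edge or lies in some $T_{W'}$ with $W\pnest W'\in\Lambda$. Hence
\[\lambda(W)\le\kappa\cdot\max\bigl(\{1\}\cup\{\lambda(W')\mid W\pnest W'\in\Lambda\}\bigr).\]
By finite complexity, $\gamma$ has length $\lambda(0)\le\kappa^{n+1}$.

Since $\fS$ contains all big classes, $d_U(x,y)\le\kappa$ for every $U\in\fU$. We show by induction on the length of $\gamma$ that this last condition bounds $d(x,y)$ in terms of $\kappa$ and that length. For length zero, use uniqueness in $\X_{\bar x}$. Otherwise let $e$ be the first edge of $\gamma$, and put $v=\bar x$. For $U\in\fS_e$, the set $\pi_U(\Y_{e,v})$ is coarsely dense. For $U\in\fS_v\setminus\fS_e$, it contains $\pi_U(y)$. By hierarchical quasiconvexity, the distance from $x$ to $\Y_{e,v}$ is bounded in terms of $\kappa$. So is the distance from $x$ to some point $x'$ over the next vertex of $\gamma$. By Lemma~\ref{lip}, all the distances $d_U(x',y)$ are bounded in terms of $\kappa$, and the induction hypothesis applies to $x',y$.

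\smallskip
This proves Theorem~\ref{main}.\qed

\section{The role of drift}\label{sec:drift}

\subsection{Proof of Proposition \ref{sharp}}
We keep the notation of Section~\ref{sec:comb}. Lemmas~\ref{order} and~\ref{lip} did not use hypothesis (4). Fix vertices $u,v$ with $\fS_u\cap\fS_v\neq\emptyset$, and let $x\in\X_u$.

\smallskip\noindent(a) The geodesic $[u,v]$ has bounded length. Move $x$ along it, at each step taking the gate on the next edge space and then crossing the edge. By Lemmas~\ref{edge} and~\ref{lip}, each step changes the coordinates in $\fS_u\cap\fS_v$ by a bounded amount.

\smallskip\noindent(b) By Lemma~\ref{order}, $\fS_u\cap\fS_v$ is the set of classes nested in its join $Z$. The tuple $(\pi_U(x))_{U\nest Z}$ is uniformly consistent in $\X_u$, hence also in $\X_v$. Theorem~\ref{tools}(1) realizes it in $\X_v$.

\smallskip\noindent(c) Let $\mathfrak R$ be the given structure. Bounds may now depend also on $\mathfrak R$ and $D_0$. By Theorem~\ref{tools}(1), it suffices to show that $(\pi_U(x))_{U\in\fS_v}$ is uniformly consistent in $\X_v$. By Remark~\ref{equiv}, it is enough to find, whenever $U,V\in\fS_v$ and $V$ sees $U$, a point $z\in\X_v$ with $\pi_U(z)\approx\pi_U(x)$ and $\pi_V(z)\approx\pi_V(x)$.

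If $\C U$ or $\C V$ has diameter below a fixed threshold, coarse surjectivity provides $z$. So assume that both diameters are large. Then $U,V\in\mathfrak R$; let $\rho\subseteq\C V$ be the relative projection of $U$ in $\mathfrak R$. Choose $z\in\X_v$ with $\pi_V(z)\approx\pi_V(x)$. Either $d_U(x,z)$ is bounded and we are done, or Lemma~\ref{anchor}, applied in $\mathfrak R$, gives $\pi_V(x)\approx\rho$. In the second case consider $P_U(v)$, whose projection is coarsely dense in $\C U$ and bounded in $\C V$. Applying Lemma~\ref{anchor} in $\mathfrak R$ to two of its points that are far apart in $\C U$, we get $\pi_V(P_U(v))\approx\rho$. Now take instead $z\in P_U(v)$ with $\pi_U(z)\approx\pi_U(x)$.\qed

\subsection{Proof of Theorem \ref{counter}}
Linearly growing automorphisms are a known source of groups that are not hierarchically hyperbolic \cite{MP,BGGH}. We use a mapping torus of $F_2\times F_2$. Its Dehn function is cubic by Pueschel and Riley \cite[Theorem 1.3]{PR}, and we include a direct proof of the lower bound.

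\medskip\noindent{\bf (The vertex space)}
Give $F=F(a,b)$ its usual structure relative to $\langle a\rangle$; compare \cite[Theorem 9.1]{BHS2}. The domains are the lines $\ell=g\langle a\rangle$ of the Cayley tree, which are pairwise transverse, and a greatest element $M$. The space $\C\ell$ is the line itself, and $\pi_\ell$ is the closest-point projection. The space $\C M$ is the tree obtained by collapsing every line, and $\pi_M$ is the quotient map. The relative projections are $\rho^\ell_M=\pi_M(\ell)$, $\rho^{\ell'}_\ell=\pi_\ell(\ell')$, and $\rho^M_\ell=\pi_\ell\circ\pi_M^{-1}$. The axioms are elementary here. For instance, $d(x,y)=d_M(x,y)+\sum_\ell d_\ell(x,y)$, and the sum has at most $d_M(x,y)+1$ non-zero terms.

Let $F'=F(c,d)$ be a second copy of $F$. On $F\times F'$ take the domains of both factors, with those of $F$ orthogonal to those of $F'$, and add a greatest element whose space is a point. The domains $M$ and $M'$ are clean containers. Incomparable domains have no common lower bound, so the intersection property holds.

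\medskip\noindent{\bf (The edge maps)}
Let $\psi\in\operatorname{Aut}(F)$ be given by $\psi(a)=a$ and $\psi(b)=ba$. It permutes the lines, and maps each line isometrically onto its image. The edges of $\C M$ join $g\langle a\rangle$ to $gb\langle a\rangle$, and $\psi(gb)\langle a\rangle=\psi(g)b\langle a\rangle$. So $\psi$ induces an automorphism of $\C M$, which commutes with $\pi_M$.

Given $\ell=g\langle a\rangle$ and $x\in F$, write $x=ga^kw$, where the reduced word $w$ is empty or begins with $b^{\pm1}$. Then $\pi_\ell(x)=ga^k$. No letter $b^{\pm1}$ cancels in $\psi(w)$, so its reduced form is empty or begins with $b$ or $a^{-1}b^{-1}$. Hence
\[d\bigl(\pi_{\psi(\ell)}(\psi(x)),\,\psi(\pi_\ell(x))\bigr)\le1.\]
It follows that the relative projections also commute with $\psi$, up to Hausdorff distance $1$. Therefore $\Psi=\psi\times\psi$ is a surjective, lipschitz, full hieromorphism of $F\times F'$, and it induces isometries on all hyperbolic spaces.

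Let $T$ be the line with vertex set $\mathbb Z$, with all vertex and edge spaces equal to $F\times F'$. Map the space of the edge $\{m-1,m\}$ to the vertex $m$ by the identity, and to the vertex $m-1$ by $\Psi$. Hypotheses (1)--(3) hold, and the comparison maps are isometries. Sending $g\in\X_m$ to $t^mg$ identifies $\X(\T)$ with the group
\[G=\bigl\langle a,b,c,d,t\ \big|\ [a,c],\ [a,d],\ [b,c],\ [b,d],\ [t,a],\ [t,c],\ tbt^{-1}=ba,\ tdt^{-1}=dc\bigr\rangle\]
with its word metric.

\medskip\noindent{\bf (The obstruction)}
A finitely generated group that is a hierarchically hyperbolic space is coarse median \cite[Theorem 7.3]{BHS2}, and so its Dehn function is at most quadratic \cite[Corollary 8.3]{Bo}. We show that this fails for $G$, by the standard method of central extensions.

Let $\omega$ be the alternating form on $\mathbb R^4$, with basis $e_a,e_b,e_c,e_d$, such that $\omega(e_a,e_d)=1$, $\omega(e_b,e_c)=-1$, and the other four pairs of basis vectors pair to zero. It is preserved by the linear map $L$ that fixes $e_a,e_c$ and sends $e_b\mapsto e_b+e_a$ and $e_d\mapsto e_d+e_c$. Let $H=\mathbb R^4\times\mathbb R$ be the Heisenberg group, with product $(p,r)(q,s)=(p+q,r+s+\tfrac12\omega(p,q))$. Let $t$ act on $H$ by $(p,r)\mapsto(Lp,r)$.

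Map the free group on $a,b,c,d,t$ to $H\rtimes\langle t\rangle$ by $t\mapsto t$ and $z\mapsto(e_z,0)$ for $z\in\{a,b,c,d\}$. Each defining relator of $G$ maps to a central element $(0,r)$ with $|r|\le1$. The word
\[w_m=[\,t^mb^mt^{-m},\,d^m\,]\]
has length $8m$, and it is trivial in $G$ because $t^mb^mt^{-m}\in F$ commutes with $d$. Its image is
\[\bigl(0,\ \omega(me_b+m^2e_a,\ me_d)\bigr)=(0,m^3).\]
So $w_m$ is not a product of fewer than $m^3$ conjugates of relators and their inverses.\qed

\begin{remark}
The drift is visible in this example. The line $b^{-1}\langle a\rangle$ projects to $1\in\langle a\rangle$, while its image under $\psi^m$ projects to $a^{-m}$, although $\psi$ is the identity on $\langle a\rangle$. So \cite[Lemma 2.19]{BR} does not hold with uniform constants. Since $\Psi$ and its induced maps are equivariant, the same correction is needed in the version for graphs of groups \cite[Corollary B]{BR}: take a triangle of copies of $F\times F'$, with one edge map equal to $\Psi$ and the others equal to the identity. The hierarchical hyperbolicity of graph products, which is the main application in \cite{BR}, has an independent proof by Berlyne and Russell \cite{BeRu}.
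\end{remark}

\end{document}
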